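\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Der}{\mathbf{D}}
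\newcommand{\Mod}[1]{\mathrm{Mod}\text{-}#1}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}

\title[Characterizing the Semistable Telescope Conjecture]{A ring-theoretic characterization of the Semistable Telescope Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the commutative rings $R$ which satisfy the Semistable Telescope Conjecture, that is, for which all homotopically smashing t-structures in $\Der(R)$ are compactly generated. No assumption is made on $R$, and the answer involves no complexes. The conjecture fails exactly when a stalk of $R$ carries a non-trivial \emph{Keller sequence}, a sequence of elements of finitely presented modules generalizing an idempotent ideal. Equivalently, it holds exactly when each stalk can be reached from its residue field by four elementary operations on commutative algebras. The main step describes, by closure properties, the classes of algebras which arise from definable coaisles. As applications, we decide both the stable and the semistable conjecture for rings of finite Krull dimension and finite weak global dimension, and for modular group algebras of abelian $p$-groups. We also show that the stable conjecture can fail even though all pseudoflat ring epimorphisms are flat.
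\end{abstract}
\maketitle

\section{Introduction}
The Telescope Conjecture (TC) for a compactly generated triangulated category is the assertion that all of its smashing subcategories are generated by compact objects. The name comes from stable homotopy theory \cite{Rav}. For the derived category $\Der(R)$ of a commutative ring, the assertion is a property of $R$. Neeman \cite{Nee} proved it for noetherian rings, and Keller \cite{Kel} disproved it in general by means of a non-zero idempotent ideal inside the Jacobson radical. It is natural to ask which commutative rings have this property.

Smashing subcategories are the stable instances of the homotopically smashing t-structures of Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili \cite{SSV}. This larger family also contains the t-structures of cotilting modules and of pure-injective cosilting objects. Following Hrbek, Hu and Zhu \cite{HHZ}, the statement that all of them are compactly generated is called the Semistable Telescope Conjecture (STC). It implies (TC), and whenever it holds, the whole family is classified by Thomason filtrations of $\Spec(R)$ \cite{Hr20}. Hrbek and Nakamura \cite{HN} proved (STC) for noetherian rings, and it holds for perfect rings by Hrbek and Sabatini \cite{HSab}. For rings of weak global dimension at most one, ring-theoretic criteria for (TC) and (STC) were found by Bazzoni and \v{S}\v{t}ov\'i\v{c}ek \cite{BS} and by Bazzoni and Hrbek \cite{BH}; see also \cite{ST}.

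For an arbitrary commutative ring, the known results are reductions and reformulations inside the derived category. Both conjectures can be expressed through idempotent ideals of maps between perfect complexes \cite{Kr00,Kr05,SS}, and both can be checked on the stalks of $R$ \cite[Theorem 4.5]{HHZ}. Hrbek \cite{Hr23} refined the latter result: (TC) holds if and only if each residue field generates the derived category of its stalk as a definable $\otimes$-ideal. He deduced some necessary and some sufficient separation conditions on the stalks, and pointed out that they do not add up to a ring-theoretic criterion. One cannot expect to read such a criterion off a description of all smashing subcategories by subsets of a space, as their frame need not be spatial \cite{BaHe}.

In this paper we find a ring-theoretic criterion for (STC) which is valid for all commutative rings. Let $(R,\mm)$ be local. A \emph{Keller sequence} over $R$ consists of finitely presented modules $M_0,M_1,\dots$ and elements $m_i\in\mm M_i$ such that, for each $i\geq0$ and each commutative $R$-algebra $T$,
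$$m_{i+1}\otimes1\in\ann_T(m_{i+1}\otimes1)\cdot(M_{i+1}\otimes_RT)\quad\Longrightarrow\quad m_i\otimes1=0\ \text{ in }M_i\otimes_RT.$$
It is \emph{trivial} if all $m_i$ vanish. If the $M_i$ are free and $J_i$ is the ideal of coordinates of $m_i$, the condition reads $J_i\subseteq J_{i+1}^2$, so that $\sum_iJ_i$ is an idempotent ideal as in Keller's example. Our results are the following.

\begin{enumerate}
\item[(1)] Theorem~\ref{thm:main}: for any commutative ring $R$, \emph{the category $\Der(R)$ satisfies (STC) if and only if all Keller sequences over all stalks $R_\pp$ are trivial.} An equivalent condition is that each $R_\pp$ lies in the smallest \emph{saturated} class of $R$-algebras containing the residue field $\kappa(\pp)$. A class is saturated if it is closed under targets of homomorphisms, products, pure subalgebras, and extensions by ideals which are $R$-linear images of modules over its members.

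\item[(2)] Theorem~\ref{thm:realization}: a class of commutative $R$-algebras has the form $\{T\mid\Mod T\subseteq\Vcal\}$ for a homotopically smashing t-structure $(\Ucal,\Vcal)$ if and only if it is saturated. The smallest such $\Vcal$ is described explicitly. This is the core of the paper, as it manufactures t-structures out of underived data.

\item[(3)] Corollary~\ref{cor:weakdim}: if the stalks of $R$ have finite Krull dimension and finite weak global dimension, then (TC) and (STC) are both equivalent to finite generation of all the ideals $\pp R_\pp$. Theorem~\ref{thm:edim} is more general, and it also recovers the criteria of \cite{BS,BH}. For the modular group algebra of an abelian $p$-group, both conjectures are equivalent to the group being reduced (Proposition~\ref{prop:groups}). Consequently, neither of them is a Borel property of countable rings, so some infinitary feature in (1) is unavoidable.

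\item[(4)] Example~\ref{ex:restricted}: there is a three-dimensional local domain which fails (TC), although all pseudoflat ring epimorphisms starting in it are flat. Hence the restricted Telescope Conjecture of \cite[\S5]{Hr23} is strictly weaker than (TC).
\end{enumerate}

For a general ring, the conditions in (1) are sufficient for (TC). We do not claim that they are necessary for it outside of the classes in (3).

Several ingredients have antecedents. Our test for compact generation (Proposition~\ref{prop:test}) is a counterpart for t-structures of \cite[Theorem A]{Hr23}. Elements of finitely presented modules play the role of the pp formulas of model theory \cite{Pre}. The proof of (2) is modelled on the derived quotient by an idempotent ideal, see Gabber and Ramero \cite{GR} and Hebestreit and Scholze \cite{HeSch}, and on Adams resolutions. The difficulty in our situation is that the algebra at hand is not an epimorphism and may have infinite flat dimension, so the natural candidate for $\Vcal$ is not visibly closed under products. We overcome it by using one pullback square for each defining relation of the algebra and taking the tensor product of all of them.

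\textbf{Notation.} Rings and algebras are commutative and unital, and the zero ring is allowed. Unadorned tensor products are over $R$. We grade complexes cohomologically and view modules as complexes in degree zero. The objects of $\Der(R)$ with cohomology in degrees $\geq n$ (resp.\ $\leq n$) form the subcategory $\Der^{\geq n}$ (resp.\ $\Der^{\leq n}$). For subcategories $\mathcal X,\mathcal Y$, the class $\mathcal X*\mathcal Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$; this operation is associative. We fix an injective cogenerator $E$ of $\Mod R$ and put $X^+=\RHom_R(X,E)$.

\section{Preliminaries}

\subsection{Homotopically smashing t-structures}
A \emph{t-structure} in $\Der(R)$ is a pair $(\Ucal,\Vcal)$ of subcategories such that $\Hom_{\Der(R)}(\Ucal,\Vcal)=0$, $\Ucal[1]\subseteq\Ucal$, $\Vcal[-1]\subseteq\Vcal$ and $\Der(R)=\Ucal*\Vcal$. The \emph{aisle} $\Ucal$ and the \emph{coaisle} $\Vcal$ are then orthogonals of each other. The t-structure is \emph{stable} if $\Vcal[1]\subseteq\Vcal$. It is \emph{homotopically smashing} if $\Vcal$ is closed under directed homotopy colimits, that is, under direct limits of complexes. It is \emph{compactly generated} if $\Vcal$ is the right orthogonal of a set of perfect complexes. Thus (STC) says that homotopically smashing t-structures are compactly generated, and (TC) says the same about the stable ones.

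A map $f$ in $\Der(R)$ is a \emph{pure monomorphism} if $\Hom_{\Der(R)}(P,f)$ is injective for all perfect complexes $P$.

\begin{theorem}\label{thm:definable}\emph{(\cite{AMV,Lak,LV,SS}, see \cite[Theorems 2.1 and 2.2]{HHZ})}
Let $\Vcal\subseteq\Der(R)$ be closed under extensions and under $[-1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Vcal$ is the coaisle of a homotopically smashing t-structure,
\item[(ii)] there is a set $\Psi$ of maps between perfect complexes such that $\Vcal=\{X\mid\Hom_{\Der(R)}(g,X)=0\text{ for all }g\in\Psi\}$,
\item[(iii)] $\Vcal$ is closed under products, pure subobjects and directed homotopy colimits.
\end{enumerate}
\end{theorem}

Such a subcategory is called a \emph{definable coaisle}. We collect some of its standard properties.

\begin{lemma}\label{lem:dual}
Let $\Vcal$ be a definable coaisle, $\Wcal=\{Y\in\Der(R)\mid Y^+\in\Vcal\}$, and let $T$ be an $R$-algebra.
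\begin{enumerate}
\item[(i)] Let $X,L\in\Der(T)$, with $L$ having no cohomology in positive degrees. If $X\in\Vcal$ then $\RHom_T(L,X)\in\Vcal$. If $X\in\Wcal$ then $L\Lt_TX\in\Wcal$.
\item[(ii)] $\Wcal$ is closed under extensions, products and directed homotopy colimits. Moreover, $X\in\Vcal$ if and only if $X^+\in\Wcal$.
\item[(iii)] An object of $\Der^{\geq0}$ with all cohomology modules in $\Vcal$ lies in $\Vcal$. An object of $\Der^{\leq0}$ with all cohomology modules in $\Wcal$ lies in $\Wcal$.
\item[(iv)] The conditions $T\in\Wcal$, $\Mod T\subseteq\Wcal$ and $\Mod T\subseteq\Vcal$ are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: If $U$ is in the aisle and $X\in\Vcal$, then $\RHom_R(U,X)$ has cohomology only in positive degrees. Hence
$$\Hom_{\Der(R)}(U,\RHom_T(L,X))\cong\Hom_{\Der(T)}(L,\RHom_R(U,X))=0.$$
The second claim follows from $(L\Lt_TX)^+\cong\RHom_T(L,X^+)$.

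$(ii)$: Closure under extensions is clear. Let $\Psi$ be as in Theorem~\ref{thm:definable}. For $g\in\Psi$ we have $\Hom_{\Der(R)}(g,Y^+)\cong H^0(g\Lt Y)^+$, so $\Wcal$ is defined by the vanishing of the maps $H^0(g\Lt Y)$. This condition passes to products and directed homotopy colimits. Finally, $H^0(g\Lt X^+)\cong\Hom_{\Der(R)}(g,X)^+$.

$(iii)$: An object $X\in\Der^{\geq0}$ is the directed homotopy colimit of its truncations $\tau^{\leq n}X$, and these are iterated extensions of the objects $H^j(X)[-j]$ with $j\geq 0$. For the second claim apply $(-)^+$.

$(iv)$: The first condition implies the second by $(i)$, and the second implies the third by $(ii)$. The third gives $T^+\in\Vcal$.
\end{proof}

\subsection{Compactly generated t-structures}
A subset of $\Spec(R)$ is \emph{Thomason} if it is a union of sets $V(I)$ with $I$ finitely generated. A \emph{Thomason filtration} is a decreasing sequence $(X_n\mid n\in\Z)$ of Thomason sets. We write $K(I)\in\Der^{\leq0}$ for the Koszul complex on a finite generating set of $I$. Its cohomology is annihilated by $I$, and so is that of $K(I)\otimes X$ for any complex $X$.

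\begin{theorem}\label{thm:thomason}\emph{(\cite[Theorem 5.1]{Hr20}, \cite[Lemma 3.6]{HHZ})}
For a Thomason filtration $(X_n\mid n\in\Z)$, the right orthogonal of the set $\{K(I)[-n]\mid n\in\Z,\ V(I)\subseteq X_n\}$ is the coaisle of a t-structure. Every compactly generated t-structure arises in this way. The aisle contains $L[-n]$ for every module $L$ with $\Supp(L)\subseteq X_n$.
\end{theorem}

\subsection{Pointed modules and purity}\label{ss:pointed}
A \emph{pointed module} is a pair $(M,m)$ of a finitely presented $R$-module and an element of it. Finite direct sums of pointed modules are formed componentwise. Any module with a chosen element is a direct limit of pointed modules.

Present $M$ as the cokernel of a matrix $\alpha\colon R^c\to R^d$, and lift $m$ to $\beta\in R^d$. For an element $n$ of a module $N$, we have $m\otimes n=0$ in $M\otimes N$ if and only if $\alpha u=\beta n$ for some $u\in N^c$. An $R$-algebra $T$ \emph{kills} $(M,m)$ if $m\otimes1=0$ in $M\otimes T$, that is, if the linear system $\alpha x=\beta$ has a solution in $T$. In particular, a product of algebras kills $(M,m)$ if and only if all the factors do.

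Conversely, let $(W,w)$ be a pointed module. Choose generators $w,u_1,\dots,u_c$ of $W$ and write their relations in the form $\alpha u=\beta w$. The pointed module $(M,m)$ given by $\alpha$ and $\beta$ is a \emph{dual} of $(W,w)$, cf.\ \cite[\S1.3]{Pre}. For any module $N$ and any $n\in N$ it satisfies
\begin{equation}\label{eq:dual}
m\otimes n=0\iff\text{some $R$-linear map $W\to N$ sends $w$ to $n$.}
\end{equation}

An algebra map $T\to T'$ is \emph{pure} if $N\to N\otimes_TT'$ is injective for all $T$-modules $N$. In this case $T$ and $T'$ kill the same pointed modules. For an $R$-algebra $S$, we denote by $\Gen(S)$ the class of $R$-modules which are quotients of direct sums of copies of $S$. We stress that the quotient maps are only required to be $R$-linear.

\subsection{Animated algebras}\label{ss:animated}
In one construction we use the $\infty$-category of animated (that is, simplicial commutative) $R$-algebras \cite[\S25.1]{Lur}. Such an algebra $B$ has an underlying complex in $\Der^{\leq0}$, and $H^0(B)$ is an ordinary algebra. The functor $H^0$ preserves colimits. On underlying complexes, pushouts are derived tensor products and directed colimits are directed homotopy colimits. A pullback along a map which is surjective on $H^0$ is a homotopy pullback of complexes. We write $\overline B$ for the cone of the unit $R\to B$.

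Let $P$ be a polynomial ring over $R$ in any set of variables, and let $(\rho_y\mid y\in Y)$ be a family in $P$. Put $K_y=P\Lt_{R[z]}R$, where $z$ maps to $\rho_y\in P$ and to $0\in R$. The \emph{Koszul algebra} $G$ of the family is the coproduct of the $K_y$ in animated $P$-algebras. It is the directed colimit of the coproducts $G_F$ over the finite subsets $F\subseteq Y$. The complex underlying $G_F$ is the usual Koszul complex, which consists of free $R$-modules in degrees $-|F|,\dots,0$. We have $H^0(G)=P/(\rho_y\mid y\in Y)$. Every $R$-algebra map $H^0(G)\to H^0(B)$ lifts to a map of animated $R$-algebras $G\to B$: one lifts the images of the variables and then chooses a null-homotopy of each $\rho_y$.

\section{Saturated classes and t-structures}

\begin{definition}\label{def:saturated}
A class $\Zcal$ of $R$-algebras is \emph{saturated} if it has the following properties:
\begin{enumerate}
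\item[(S1)] if $T\to T'$ is an $R$-algebra map and $T\in\Zcal$, then $T'\in\Zcal$;
\item[(S2)] $\Zcal$ is closed under set-indexed products, including the empty one;
\item[(S3)] if $T\to T'$ is pure and $T'\in\Zcal$, then $T\in\Zcal$;
\item[(S4)] if $\af$ is an ideal of an $R$-algebra $T$ such that $T/\af\in\Zcal$ and $\af\in\Gen(S)$ for some $S\in\Zcal$, then $T\in\Zcal$.
\end{enumerate}
\end{definition}

An ideal of square zero is a module over the quotient. Therefore (S4) includes closure under extensions by nilpotent ideals. We call $S\in\Zcal$ \emph{weakly initial} if it admits an algebra map to every member of $\Zcal$.

\begin{lemma}\label{lem:equations}
Let $\Zcal$ be saturated, and let $\Sigma$ be a set of representatives of the pointed modules killed by all members of $\Zcal$. Then an $R$-algebra belongs to $\Zcal$ if and only if it kills every element of $\Sigma$. Moreover, $\Zcal$ has a weakly initial member.
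\end{lemma}
\begin{proof}
By (S2), some $S_0\in\Zcal$ kills only the pointed modules in $\Sigma$. Write $(S_0,1)$ as a direct limit of pointed modules $(W_\lambda,w_\lambda)$. By \eqref{eq:dual}, their duals are killed by $S_0$, so they lie in $\Sigma$. Let $T$ kill all elements of $\Sigma$. By \eqref{eq:dual} again, there are $R$-linear maps $W_\lambda\to T$ with $w_\lambda\mapsto1$. Hence the maps $T\to T\otimes W_\lambda$, $t\mapsto t\otimes w_\lambda$, are split monomorphisms of $T$-modules, and their direct limit $T\to T\otimes S_0$ is pure. Now (S1) and (S3) give $T\in\Zcal$. The converse holds by the definition of $\Sigma$.

A weakly initial member is obtained by freely adjoining to $R$ a solution of the linear system of each element of $\Sigma$.
\end{proof}

\subsection{The class of a definable coaisle}
For a definable coaisle $\Vcal$, let $\Zcal(\Vcal)$ be the class of $R$-algebras $T$ with $\Mod T\subseteq\Vcal$.

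\begin{proposition}\label{prop:saturated}
The class $\Zcal(\Vcal)$ is saturated.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dual}(iv), $\Zcal(\Vcal)$ consists of the algebras lying in $\Wcal$. Property (S1) is clear, and (S2) follows from Lemma~\ref{lem:dual}(ii). If $T\to T'$ is pure then $T^+$ is a direct summand of $(T')^+$, which gives (S3).

Let $T$, $\af$ and $S$ be as in (S4). A surjection $S^{(\Lambda)}\to\af$ extends to a $T$-linear map $N=T\otimes S^{(\Lambda)}\to T$ with image $\af$. Being an $S$-module, $N$ lies in $\Wcal$. Let $D\in\Der(T)$ be the cone of $N\to T$, and let $D_n$ be its $n$-th derived tensor power over $T$, with $D_0=T$. There are triangles
$$N\Lt_TD_n\to D_n\to D_{n+1}\to N\Lt_TD_n[1],$$
whose first terms are in $\Wcal$ by Lemma~\ref{lem:dual}(i). So the fibre of $T\to D_n$ is in $\Wcal$ for all $n$, and the same holds for the fibre of $T\to D_\infty=\operatorname{hocolim}_nD_n$.

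Since $H^0(D)=T/\af$, the ideal $\af$ annihilates the morphism $T\to D$, and therefore also each morphism $D_n\to D_{n+1}$. Thus the cohomology modules of $D_\infty\in\Der^{\leq0}$ are $T/\af$-modules, and $D_\infty\in\Wcal$ by Lemma~\ref{lem:dual}(iii). As $\Wcal$ is closed under extensions, $T\in\Wcal$.
\end{proof}

\subsection{The coaisle of a saturated class}\label{ss:realization}
For an $R$-algebra $S$, let $\Ncal_S$ consist of the objects of $\Der^{\geq0}$ whose cohomology modules are restrictions of $S$-modules. An \emph{$S$-coresolution} of $X\in\Der(R)$ is a sequence of triangles in $\Der(R)$
\begin{equation}\label{eq:cores}
X_n\to N_n\to X_{n+1}\to X_n[1]\qquad(n\geq0)
\end{equation}
with $X_0=X$, $X_n\in\Der^{\geq0}$ and $N_n\in\Ncal_S$ for all $n$. Let $\Ccal_S$ be the class of objects having an $S$-coresolution. It contains $\Ncal_S$, and it is closed under products because $\Der^{\geq0}$ and $\Ncal_S$ are.

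\begin{theorem}\label{thm:realization}
A class $\Zcal$ of $R$-algebras is of the form $\Zcal(\Vcal)$ for a definable coaisle $\Vcal$ if and only if it is saturated. In this case, if $S\in\Zcal$ is weakly initial, then $\Ccal_S$ is the smallest definable coaisle containing $\Mod S$, and $\Zcal(\Ccal_S)=\Zcal$.
\end{theorem}

For the rest of this section we fix a saturated class $\Zcal$, a weakly initial $S\in\Zcal$, and a presentation $S=P/(\rho_y\mid y\in Y)$ with $P$ a polynomial ring. We use the notation $K_y$, $G_F$, $G$ of \S\ref{ss:animated}, so $H^0(G)=S$.

Let $B$ be an animated $R$-algebra with $H^0(B)\in\Zcal$. For each $y\in Y$, form the pullback of animated $P$-algebras
$$C_y=K_y\times_{B\Lt K_y}(B\Lt P).$$
The map $B\Lt P\to B\Lt K_y$ is surjective on $H^0$, so this is also a homotopy pullback of complexes. Let $C$ be the coproduct of all the $C_y$ in animated $P$-algebras, and $C_F$ the coproduct over a finite set $F\subseteq Y$. The first projections induce maps $\pi_F\colon C_F\to G_F$, with directed colimit $\pi\colon C\to G$.

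\begin{lemma}\label{lem:pullback}
In this situation:
\begin{enumerate}
\item[(i)] In $\Der(R)$, each $C_F$ is an iterated extension of objects $\overline B^{\Lt j}\Lt P$ with $0\leq j\leq|F|$.
\item[(ii)] The composite $C\xrightarrow{\pi}G\to B\Lt G$ factors through $B\Lt P\to B\Lt G$.
\item[(iii)] The animated $R$-algebra $G$ has an endomorphism $\varphi_B$ which factors through $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: In $\Der(P)$, the fibre of $P\to K_y$ is $P$. The fibre of $C_y\to K_y$ agrees with that of $B\Lt P\to B\Lt K_y$, which is $B\Lt P$. The map $P\to C_y$ induces the unit $P\to B\Lt P$ between these fibres. By the octahedral axiom, the cone of $P\to C_y$ is $\overline B\Lt P$. Now take the tensor product over $P$ for $y\in F$.

$(ii)$: The second projections $C_y\to B\Lt P$ induce a map $C\to B\Lt P$. The two resulting $P$-algebra maps $C\to B\Lt G$ are homotopic on each $C_y$, hence on the coproduct.

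$(iii)$: By the computation of the fibre in $(i)$, the map $H^0(C_y)\to P/(\rho_y)$ is surjective, and its kernel $\af_y$ is a quotient of $H^0(B)\otimes P$. The algebra $H^0(C)$ is the tensor product of the $H^0(C_y)$ over $P$. Hence $H^0(\pi)\colon H^0(C)\to S$ is surjective, and its kernel is the ideal generated by the images of the $\af_y$. This ideal is a sum of $R$-linear images of the $\af_y$, so it lies in $\Gen(H^0(B))$. By (S4) we have $H^0(C)\in\Zcal$. Since $S$ is weakly initial, there is an $R$-algebra map $S\to H^0(C)$. Lift it to $G\to C$ and compose with $\pi$.
\end{proof}

We choose such an endomorphism and define the animated $R$-algebra
$$\Theta(B)=\operatorname{colim}\bigl(G\xrightarrow{\varphi_B}G\xrightarrow{\varphi_B}G\to\cdots\bigr).$$
The ring $H^0(\Theta(B))$ is a direct limit of copies of $S$ along $R$-algebra maps. In particular it is an $S$-algebra, and so it belongs to $\Zcal$. For an $S$-module $N$ the unit map $N\to S\otimes N$ is injective. Passing to the direct limit, we get that
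\begin{equation}\label{eq:injective}
N\to H^0(\Theta(B))\otimes N\quad\text{is injective for every $S$-module $N$.}
\end{equation}

We will apply $\Theta$ twice. Call $L\in\Der^{\leq0}$ \emph{$S$-flat} if $L\Lt N$ is concentrated in degree zero for all $S$-modules $N$. The $S$-flat objects include $R$ and are closed under coproducts, extensions and $\Lt$. Let $L$ be $S$-flat and $N\in\Ncal_S$. Writing $N$ as the directed homotopy colimit of its truncations, we obtain natural isomorphisms
\begin{equation}\label{eq:flat}
H^j(L\Lt N)\cong H^0(L)\otimes H^j(N)\quad(j\in\Z).
\end{equation}
In particular, $L\Lt N\in\Ncal_S$.

\begin{lemma}\label{lem:first}
For $B=\Theta(S)$, the complex $\overline B$ is $S$-flat.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pullback}(ii), the composite of $\varphi_S$ with the unit $G\to S\Lt G$ factors through the $S$-linear map $S\otimes P\to S\Lt G$. By adjunction, $S\Lt\varphi_S$ factors in $\Der(S)$ through the free module $S\otimes P$. Therefore $H^j(\varphi_S\Lt N)=0$ for all $j<0$ and all $S$-modules $N$, and so the colimit $B$ is $S$-flat. The only negative cohomology which $\overline B\Lt N$ can have is then the kernel of $N\to H^0(B)\otimes N$. It vanishes by \eqref{eq:injective}.
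\end{proof}

From now on we put $B=\Theta(S)$ and $A=\Theta(B)$. The second application of $\Theta$ extends the flatness property from $S$-modules to infinite coresolutions.

\begin{lemma}\label{lem:key}
If $X\in\Ccal_S$, then $\overline A\Lt X\in\Ccal_S$.
\end{lemma}
\begin{proof}
Fix a coresolution \eqref{eq:cores} of $X$. Its connecting maps compose to maps $X_n[-n]\to X$. The cone $X^{(n)}$ of such a map is an iterated extension of the objects $N_i[-i]$ with $0\leq i<n$.

We first show that $A\Lt X\in\Der^{\geq0}$. Let $j<0$, let $F\subseteq Y$ be finite, and take $n\geq|F|$. Consider the commutative square
$$\begin{array}{ccc}
H^j(C_F\Lt X)&\longrightarrow&H^j(G_F\Lt X)\\
\downarrow&&\downarrow\\
H^j(C_F\Lt X^{(n)})&\longrightarrow&H^j(G_F\Lt X^{(n)}).
\end{array}$$
By Lemmas~\ref{lem:pullback}(i) and~\ref{lem:first}, $C_F$ is $S$-flat, so the lower left corner is zero by \eqref{eq:flat}. Since $G_F$ is a complex of free modules in degrees $-|F|,\dots,0$, we have $G_F\Lt X_n[-n]\in\Der^{\geq0}$, and so the right vertical map is injective. Hence $H^j(\pi_F\Lt X)=0$. Passing to the direct limit over $F$ gives $H^j(\pi\Lt X)=0$, and thus $H^j(\varphi_B\Lt X)=0$. It follows that $H^j(A\Lt X)=0$, as claimed. Since $\Ccal_S$ contains the $S$-modules, this also shows that $A$ is $S$-flat.

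The only negative cohomology which $\overline A\Lt X$ can have is now the kernel of $H^0(X)\to H^0(A\Lt X)$. The map $H^0(X)\to H^0(N_0)$ is injective because $X_1\in\Der^{\geq0}$. The map $H^0(N_0)\to H^0(A\Lt N_0)$ is injective by \eqref{eq:injective} and \eqref{eq:flat}. Their composite factors through $H^0(A\Lt X)$, so the kernel in question is zero.

We have proved that $\overline A\Lt X\in\Der^{\geq0}$ for all $X\in\Ccal_S$. In particular, $\overline A$ is $S$-flat, so $\overline A\Lt N_n\in\Ncal_S$. Also, each $X_n$ is in $\Ccal_S$, so $\overline A\Lt X_n\in\Der^{\geq0}$. Tensoring \eqref{eq:cores} with $\overline A$ therefore gives an $S$-coresolution of $\overline A\Lt X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
By Proposition~\ref{prop:saturated}, only the claims about $\Ccal_S$ need a proof. Put
$$\Vcal=\{X\in\Der(R)\mid\overline A^{\Lt n}\Lt X\in\Der^{\geq0}\text{ for all }n\geq0\}.$$
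Lemma~\ref{lem:key} shows that $\Ccal_S\subseteq\Vcal$. Conversely, let $X\in\Vcal$ and $X_n=\overline A^{\Lt n}\Lt X$. The triangles $X_n\to A\Lt X_n\to X_{n+1}\to X_n[1]$ form an $S$-coresolution, because the middle terms lie in $\Der^{\geq0}$ and their cohomology modules are modules over the $S$-algebra $H^0(A)$. Thus $\Vcal=\Ccal_S$.

This equality shows that $\Vcal$ is closed under products. By its definition, $\Vcal$ is closed under extensions, $[-1]$ and directed homotopy colimits. If $f$ is a pure monomorphism, then $L\Lt f$ is injective on cohomology for every perfect $L$. The same then holds for $L=\overline A^{\Lt n}$, which is a directed homotopy colimit of perfect complexes. So $\Vcal$ is closed under pure subobjects, and it is a definable coaisle by Theorem~\ref{thm:definable}.

As $\Mod S\subseteq\Ccal_S$ and $S$ is weakly initial, $\Zcal\subseteq\Zcal(\Ccal_S)$. Conversely, let $T\in\Zcal(\Ccal_S)$. Every $T$-module $N$ embeds $R$-linearly into the $S$-module $H^0(N_0)$ of a coresolution, so $N\to N\otimes S$ is injective. This means that $T\to T\otimes S$ is pure, and $T\in\Zcal$ by (S1) and (S3).

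Finally, let $\Vcal'$ be a definable coaisle containing $\Mod S$, and let $X\in\Ccal_S$. By Lemma~\ref{lem:dual}(iii) we have $\Ncal_S\subseteq\Vcal'$, so the objects $X^{(n)}$ from the proof of Lemma~\ref{lem:key} lie in $\Vcal'$. For a perfect complex $L$, the map $\Hom_{\Der(R)}(L,X)\to\Hom_{\Der(R)}(L,X^{(n)})$ is injective for $n\gg0$, since $X_n[-n]\in\Der^{\geq n}$. Theorem~\ref{thm:definable}(ii) now gives $X\in\Vcal'$.
\end{proof}

\section{Compact generation}
The saturated classes attached to the shifts of a definable coaisle decide whether it is compactly generated.

\begin{proposition}\label{prop:test}
Let $(\Ucal,\Vcal)$ be a homotopically smashing t-structure in $\Der(R)$, and put $\Zcal_n=\Zcal(\Vcal[n])$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(\Ucal,\Vcal)$ is compactly generated,
\item[(ii)] for all $n\in\Z$ and $\pp\in\Spec(R)$, if $\kappa(\pp)\in\Zcal_n$ then $R_\pp\in\Zcal_n$.
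\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Vcal$ is closed under coproducts, $\kappa(\pp)\in\Zcal_n$ if and only if $\kappa(\pp)[-n]\in\Vcal$.

$(i)\implies(ii)$: Let $(X_n\mid n\in\Z)$ be the Thomason filtration of Theorem~\ref{thm:thomason}, and let $\kappa(\pp)\in\Zcal_n$. Then $\kappa(\pp)[-n]\notin\Ucal$, so $\pp\notin X_n$. Let $L$ be an $R_\pp$-module and $V(I)\subseteq X_j$. There are no non-zero maps $K(I)[-j]\to L[-n]$: for $j<n$ this holds for degree reasons, and for $j\geq n$ the complex $K(I)_\pp$ is acyclic. Hence $L[-n]\in\Vcal$.

$(ii)\implies(i)$: Put $X_n=\{\pp\mid\kappa(\pp)\notin\Zcal_n\}$. These sets decrease with $n$, and they are specialization closed by $(ii)$ and (S1).

\emph{Step 1: $X_n$ is Thomason.} Let $\pp\in X_n$. Suppose that for every finitely generated $I\subseteq\pp$ there is a prime $\qq_I\in V(I)\setminus X_n$. The algebra $T=\prod_I\kappa(\qq_I)$ lies in $\Zcal_n$, and $\pp T\neq T$. So $T$ maps to a field extension of $\kappa(\qq)$ for some $\qq\supseteq\pp$. By (S1) and (S3) we get $\qq\notin X_n$, a contradiction.

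Let $(\Ucal',\Vcal')$ be the compactly generated t-structure given by the Thomason filtration $(X_n\mid n\in\Z)$. We will show that $\Vcal=\Vcal'$.

\emph{Step 2: $\Vcal\subseteq\Vcal'$.} Fix $n$, and call an ideal $J$ \emph{visible} if $\Vcal$ contains a complex of $R/J$-modules with non-zero $n$-th cohomology. We use the following observation.
\begin{enumerate}
\item[$(*)$] If $Y\in\Vcal$ is a complex of $R/J$-modules, $I$ is finitely generated, and $\Hom_{\Der(R)}(K(I)[-n],Y)\neq0$, then $I+J$ is visible.
\end{enumerate}
Indeed, $K(I)\otimes R/J$ is an iterated extension in $\Der(R/J)$ of objects $H[j]$, where $j\geq0$ and $H$ is an $R/(I+J)$-module. For one of them, $\RHom_{R/J}(H[j],Y)$ has non-zero $n$-th cohomology. This is a complex of $R/(I+J)$-modules, and it lies in $\Vcal$ by Lemma~\ref{lem:dual}(i).

Suppose that $V(I)\subseteq X_n$ and that $K(I)[-n]$ has a non-zero map to an object of $\Vcal$. Then $I$ is visible by $(*)$. The union of a chain of visible ideals $J_\lambda$ is visible: if $Y_\lambda$ are the witnessing complexes, take $\varinjlim_\lambda\prod_{\mu\geq\lambda}Y_\mu$. So there is a maximal visible ideal $J\supseteq I$, with a witness $Y$. For $a\notin J$, maximality and $(*)$ give $\Hom_{\Der(R)}(K(a)[-n],Y)=0$, so $a$ acts injectively on $H^n(Y)\neq0$. It follows that $J$ is prime, and that the localization $Y_J$ is a complex of $\kappa(J)$-vector spaces with non-zero $n$-th cohomology. As a direct limit of copies of $Y$, it lies in $\Vcal$, and so does its summand $\kappa(J)[-n]$. This contradicts $J\in V(I)\subseteq X_n$.

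\emph{Step 3: $\Vcal'\subseteq\Vcal$.} We claim that for all $a\in\Z$,
\begin{equation}\label{eq:star}
\Der^{\geq a}\subseteq\Ucal'*\Der^{\geq a+1}*\Vcal.
\end{equation}
Let $Q\in\Der^{\geq a}$ and $H=H^a(Q)$, and let $L$ be the kernel of $H\to\prod_{\pp\notin X_a}H_\pp$. Then $\Supp(L)\subseteq X_a$, so $L[-a]\in\Ucal'$. The cone $Q_1$ of $L[-a]\to Q$ lies in $\Der^{\geq a}$ and has $H^a(Q_1)=H/L$. This module embeds into a product $E'$ of injective $R_\pp$-modules with $\pp\notin X_a$, and $E'[-a]\in\Vcal$ by $(ii)$. Since $E'$ is injective over $R$, the embedding is induced by a map $Q_1\to E'[-a]$. The fibre of this map lies in $\Der^{\geq a+1}$, which proves \eqref{eq:star}. By iteration, $\Der^{\geq a}\subseteq\Ucal'*\Der^{\geq b}*\Vcal$ for all $b>a$.

Let $\Psi$ define $\Vcal$ as in Theorem~\ref{thm:definable}, and let $g\colon P\to Q$ be in $\Psi$. For $b\gg0$ we have $\Hom_{\Der(R)}(P,\Der^{\geq b})=0$, and there are triangles
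$$U\to Q\to Q'\to U[1],\qquad Z\to Q'\to V\to Z[1]$$
with $U\in\Ucal'$, $Z\in\Der^{\geq b}$ and $V\in\Vcal$. The composite $P\to Q\to Q'\to V$ is zero because $V\in\Vcal$. So $P\to Q'$ factors through $Z$, and it is therefore zero. Thus $g$ factors through $U$, and $\Hom_{\Der(R)}(g,X)=0$ for all $X\in\Vcal'$. This proves $\Vcal'\subseteq\Vcal$.
\end{proof}

\section{Keller sequences and the Semistable Telescope Conjecture}

\begin{definition}\label{def:keller}
An $R$-algebra $T$ \emph{nearly kills} a pointed module $(M,m)$ if
$$m\otimes1\in\ann_T(m\otimes1)\cdot(M\otimes T).$$
A \emph{Keller sequence} over a local ring $(R,\mm)$ is a sequence of pointed modules $(M_i,m_i)_{i\geq0}$ with $m_i\in\mm M_i$, such that every $R$-algebra which nearly kills $(M_{i+1},m_{i+1})$ kills $(M_i,m_i)$. It is \emph{trivial} if $m_i=0$ for all $i$.
\end{definition}

\begin{remark}
Let $(M,m)$ be given by a matrix $\alpha$ and a column $\beta$. Then $T$ nearly kills $(M,m)$ if and only if there is a column $x$ over $T$ such that all entries of $\beta-\alpha x$ annihilate $m\otimes1$. In other words, the equation
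$$\alpha U=\beta\,(\beta-\alpha x)^{\mathsf t}$$
can be solved over $T$ by a column $x$ and a matrix $U$. Each step of a Keller sequence thus asks that one finite linear system be solvable in one explicit finitely presented algebra.
\end{remark}

\begin{example}\label{ex:idempotent}
Let $I\subsetneq J\subseteq\mm$ be ideals such that $I$ is finitely generated and $J=I+J^2$. Choose finitely generated ideals $J_i\subseteq J$ with $J_0\not\subseteq I$ and $J_i\subseteq I+J_{i+1}^2$. Let $m_i\in M_i=(R/I)^{d_i}$ be a column of generators of $J_i$. An algebra $T$ which nearly kills $(M_{i+1},m_{i+1})$ satisfies $J_{i+1}^2T\subseteq IT$, so this is a non-trivial Keller sequence.
\end{example}

\begin{proposition}\label{prop:keller}
The following are equivalent for $\pp\in\Spec(R)$:
\begin{enumerate}
\item[(i)] every saturated class of $R$-algebras containing $\kappa(\pp)$ contains $R_\pp$,
\item[(ii)] every Keller sequence over $R_\pp$ is trivial.
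\end{enumerate}
\end{proposition}
\begin{proof}
$(i)\implies(ii)$: Given a Keller sequence, let $\Zcal$ be the class of $R_\pp$-algebras which kill all its terms. It contains $\kappa(\pp)$, so it suffices to check that $\Zcal$ is saturated as a class of $R$-algebras. Properties (S1) and (S2) are clear. So is (S3), as a pure map reflects invertibility of elements. Let $T$, $\af$ and $S$ be as in (S4). An element of $R\setminus\pp$ acts surjectively on $\af$ and on $T/\af$, so $T$ is an $R_\pp$-algebra. Since $T/\af\in\Zcal$, we have $m_{i+1}\otimes1\in\af(M_{i+1}\otimes T)$. Since $S\in\Zcal$ and $\af\in\Gen(S)$, we have $m_{i+1}\otimes a=0$ for all $a\in\af$. Thus $T$ nearly kills $(M_{i+1},m_{i+1})$, and so it kills $(M_i,m_i)$, for every $i$.

$(ii)\implies(i)$: The $R_\pp$-algebras in a saturated class over $R$ form a saturated class over $R_\pp$. So we may assume that $R$ is local with maximal ideal $\pp$. Let $\Zcal$ be saturated, with $\kappa(\pp)\in\Zcal$ and $R\notin\Zcal$. Let $\Sigma$ be as in Lemma~\ref{lem:equations}, and let $S\in\Zcal$ be weakly initial. Every $(M,m)\in\Sigma$ has $m\in\pp M$, and at least one has $m\neq0$. A non-trivial Keller sequence is then obtained recursively from the following claim.

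\emph{For each $\sigma_0\in\Sigma$ there is $\sigma_1\in\Sigma$ such that every algebra which nearly kills $\sigma_1$ kills $\sigma_0$.}

For $\sigma\in\Sigma$, let $\alpha_\sigma x=\beta_\sigma$ be an associated linear system. Given a subset $\Sigma'\subseteq\Sigma$ and an element $w$ of a module $W$, let $T(\Sigma',W,w)$ be the universal $R$-algebra $T$ equipped with
\begin{itemize}
\item a column $x_\sigma$ over $T$ for each $\sigma\in\Sigma'$, and
\item for each entry $\rho$ of each column $\beta_\sigma-\alpha_\sigma x_\sigma$, an $R$-linear map $W\to T$ sending $w$ to $\rho$.
\end{itemize}
In $T=T(\Sigma,S,1)$, let $\af$ be the ideal generated by the images of all these linear maps. Then $\af\in\Gen(S)$. The algebra $T/\af$ kills all elements of $\Sigma$, so it lies in $\Zcal$. By (S4) we get $T\in\Zcal$, and hence $T$ kills $\sigma_0$.

Write $(S,1)$ as a direct limit of pointed modules $(W,w)$. Then $T$ is the direct limit of the algebras $T(\Sigma',W,w)$ with $\Sigma'$ finite, so one of these already kills $\sigma_0$. Fix it, and let $\tau$ be a dual of $(W,w)$. By \eqref{eq:dual}, $S$ kills $\tau$, and so $\tau\in\Sigma$. Put
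$$\sigma_1=\tau\oplus\bigoplus_{\sigma\in\Sigma'}\sigma\in\Sigma.$$
Suppose that $T'$ nearly kills $\sigma_1$, and let $\bfr\subseteq T'$ be the annihilator occurring in Definition~\ref{def:keller}. For each $\sigma\in\Sigma'$ there is a column $x_\sigma$ over $T'$ such that $\beta_\sigma-\alpha_\sigma x_\sigma$ has its entries in $\bfr$. Moreover, $\bfr$ annihilates the chosen element of $\tau\otimes T'$. By \eqref{eq:dual}, every element of $\bfr$ is thus the image of $w$ under a linear map $W\to T'$. This gives an algebra map $T(\Sigma',W,w)\to T'$, and so $T'$ kills $\sigma_0$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for a commutative ring $R$:
\begin{enumerate}
\item[(i)] $\Der(R)$ satisfies (STC),
\item[(ii)] for each $\pp\in\Spec(R)$, the ring $R_\pp$ belongs to the smallest saturated class of $R$-algebras containing $\kappa(\pp)$,
\item[(iii)] for each $\pp\in\Spec(R)$, every Keller sequence over $R_\pp$ is trivial.
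\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\implies(ii)$: By Theorem~\ref{thm:realization}, any saturated class is $\Zcal(\Vcal)$ for a definable coaisle $\Vcal$. The corresponding t-structure is compactly generated, so Proposition~\ref{prop:test} applies with $n=0$.

$(ii)\implies(i)$: For a definable coaisle $\Vcal$, all the classes $\Zcal(\Vcal[n])$ are saturated by Proposition~\ref{prop:saturated}. Now use Proposition~\ref{prop:test}.

$(ii)\iff(iii)$: This is Proposition~\ref{prop:keller}.
\end{proof}

Condition $(iii)$ makes the stalk-locality of (STC) from \cite{HHZ} apparent. By the next corollary, the theorem of Hrbek and Nakamura \cite{HN} reduces to Krull's intersection theorem. Separation conditions of this kind were first related to (TC) in \cite{Hr23}.

\begin{corollary}\label{cor:separated}
A Keller sequence over a local ring $(R,\mm)$ satisfies $m_i\in\bigcap_n\mm^nM_i$ for all $i$. Consequently, (STC) holds for any ring $R$ such that, for each prime $\pp$, all finitely presented $R_\pp$-modules are $\pp$-adically separated.
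\end{corollary}
\begin{proof}
If $m_i\in\mm^nM_i$ for all $i$, then $R/\mm^{2n}$ nearly kills all the terms of the sequence. Hence it kills them, that is, $m_i\in\mm^{2n}M_i$ for all $i$.
\end{proof}

Recall that a ring epimorphism $R\to S$ is \emph{pseudoflat} if $\Tor_1^R(S,S)=0$. By \cite[\S5]{Hr23}, flatness of all such epimorphisms is equivalent to a restricted form of (TC). Asking the same of algebras which need not be epimorphisms turns out to imply (STC).

\begin{corollary}\label{cor:pseudoflat}
Assume that an $R$-algebra $S$ is flat whenever $\Tor_1^R(S,N)=0$ for all $S$-modules $N$. Then $\Der(R)$ satisfies (STC).
\end{corollary}
\begin{proof}
Let $\Zcal$ be a saturated class containing $\kappa(\pp)$. Take $S$ and $A$ as in \S\ref{ss:realization}, and put $S'=H^0(A)\in\Zcal$. For an $S'$-module $N$, the module $\Tor_1^R(S',N)$ is a quotient of $H^{-1}(A\Lt N)$, which is zero since $A$ is $S$-flat. So $S'$ is flat. By \eqref{eq:injective} we have $S'\otimes\kappa(\pp)\neq0$. Hence $R_\pp\to S'_\pp$ is faithfully flat, and $R_\pp\in\Zcal$ by (S1) and (S3).
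\end{proof}

\section{Applications to the Telescope Conjecture}
We now exhibit classes of rings for which Theorem~\ref{thm:main} settles the stable conjecture as well. For this we need to know that the Keller sequences of Example~\ref{ex:idempotent} come from stable t-structures. The case $I=0$ of the next lemma is Keller's obstruction, see \cite{Kel,HeSch,Hr23}.

\begin{lemma}\label{lem:stable}
Let $(R,\mm)$ be local, and let $I\subsetneq J\subseteq\mm$ be ideals such that $I$ is finitely generated and $J=I+J^2$. Then (TC) fails in $\Der(R)$.
\end{lemma}
\begin{proof}
Let $\Vcal$ consist of the complexes $X$ such that $J$ annihilates the cohomology of $K(I)\otimes X$. It is closed under all shifts, products, pure subobjects and directed homotopy colimits. If $X$ is an extension of two objects of $\Vcal$, then the cohomology of $K(I)\otimes X$ is annihilated by $J^2$ and by $I$, so $X\in\Vcal$. Thus $\Vcal$ is the coaisle of a stable homotopically smashing t-structure. It contains $R/\mm$ but not $R$, so it is not compactly generated by Proposition~\ref{prop:test}.
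\end{proof}

\subsection{Rings with finite-dimensional cotangent spaces}

\begin{theorem}\label{thm:edim}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(i)] If (TC) holds in $\Der(R)$ and $\pp R_\pp/\pp^2R_\pp$ has finite dimension over $\kappa(\pp)$, then $\pp R_\pp$ is finitely generated.
\item[(ii)] Assume that $\pp R_\pp$ is finitely generated for all $\pp\in\Spec(R)$. Assume also that the spectrum of each stalk is either a noetherian space or satisfies the descending chain condition on primes. Then (STC) holds in $\Der(R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$: By \cite[Lemma 4.4]{HHZ}, (TC) holds in $\Der(R_\pp)$. We have $\pp R_\pp=I+\pp^2R_\pp$ for a finitely generated ideal $I$, so $\pp R_\pp=I$ by Lemma~\ref{lem:stable}.

$(ii)$: The assumptions pass to stalks and to quotients. So we may assume that $(R,\mm)$ is local, and we have to show that a Keller sequence $(M_i,m_i)_{i\geq0}$ over $R$ is trivial. We say that an algebra kills the sequence if it kills all its terms. Note that $R$ has the ascending chain condition on primes: the union $\qq$ of an ascending chain is prime, and the chain stabilizes because $\qq R_\qq$ is finitely generated.

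We first show that all residue fields kill the sequence. If not, let $\qq\neq\mm$ be maximal among the primes whose residue field does not. Passing to $R/\qq$, we may assume that $\qq=0$. Some $m_i$ is not a torsion element, so a linear form $M_i\to R$ sends it to an element $a\neq0$. By maximality of $\qq$, every non-zero prime contains $a$. Let $\pp$ be a minimal prime of $a$. Then $R_\pp$ is a one-dimensional local domain with finitely generated maximal ideal, and it is noetherian by Cohen's theorem. Since $\kappa(\pp)$ kills our sequence, localization turns it into a Keller sequence over $R_\pp$. The latter is trivial by Corollary~\ref{cor:separated}, which contradicts $a\neq0$. Therefore, the sequence induces a Keller sequence over every stalk of every quotient of $R$.

Suppose that the sequence is non-trivial and that the descending chain condition holds. Localize at a prime which is minimal among those at which the sequence stays non-trivial. Then each $m_{i+1}$ vanishes at all non-maximal primes, so it is annihilated by a power $\mm^n$ of the finitely generated ideal $\mm$. Also $m_{i+1}\in\mm^nM_{i+1}$ by Corollary~\ref{cor:separated}. Hence $R$ nearly kills $(M_{i+1},m_{i+1})$, and $m_i=0$ for all $i$, a contradiction.

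Suppose that the sequence is non-trivial and that $\Spec(R)$ is noetherian. Among the quotients $T=R/I$ which do not kill the sequence, choose one with $V(I)$ minimal. The ring $T$ has finitely many minimal primes. Its localizations at them are artinian, so they kill the sequence by Corollary~\ref{cor:separated}. By prime avoidance, $\ann_T(m_{i+1}\otimes1)$ contains an element $a$ which lies in no minimal prime of $T$. By minimality of $V(I)$, the algebra $T/aT$ kills the sequence, so $m_{i+1}\otimes1\in a(M_{i+1}\otimes T)$. Hence $T$ nearly kills $(M_{i+1},m_{i+1})$, and it kills $(M_i,m_i)$ for all $i$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor:weakdim}
Assume that each stalk of $R$ has finite Krull dimension and a finite-dimensional cotangent space. The latter condition holds if the stalk has finite weak global dimension. Then the following are equivalent:
\begin{enumerate}
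\item[(i)] (TC) holds in $\Der(R)$,
\item[(ii)] (STC) holds in $\Der(R)$,
\item[(iii)] $\pp R_\pp$ is finitely generated for all $\pp\in\Spec(R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence follows from Theorem~\ref{thm:edim}. Let $(R,\mm,k)$ be local with $\dim_k\mm/\mm^2\geq n$. Then $R/\mm^2$ has an artinian quotient $R'$ of embedding dimension $n$. The algebra map $\Tor^R(k,k)\to\Tor^{R'}(k,k)$ is surjective in degree one, and its target contains the exterior algebra on $\Tor^{R'}_1(k,k)\cong k^n$, see \cite[\S6.3]{Avr}. So $\Tor_n^R(k,k)\neq0$, and the weak global dimension of $R$ is at least $n$.
\end{proof}

\begin{remark}
For a valuation domain, the cotangent spaces have dimension at most one, and the ascending chain condition on primes makes the spectrum noetherian. So for rings of weak global dimension at most one, Theorem~\ref{thm:edim} gives the three equivalent conditions above with no restriction on the Krull dimension. These are the criteria of \cite{BS,BH}.
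\end{remark}

The following ring shows that neither idempotent ideals of stalks nor pseudoflat epimorphisms account for all failures of (TC).

\begin{example}\label{ex:restricted}
For $n\geq0$ put $R_n=\Q[s,t,x_n]_{(s,t,x_n)}$ and $f_n=s+nt$. Embed $R_n$ into $R_{n+1}$ by
$$x_n=f_n+x_{n+1}^2.$$
This makes $R_{n+1}$ a free $R_n$-module of rank two, \'etale where $x_{n+1}\neq0$. The union $(R,\mm)$ of the $R_n$ is a three-dimensional local domain. We have $\mm=(s,t)+\mm^2$, and $x_0\notin(s,t)R$ by faithful flatness. So (TC) fails in $\Der(R)$ by Lemma~\ref{lem:stable}. We show that nevertheless every pseudoflat ring epimorphism $R\to S$ is flat. In particular, no stalk of $R$ has a non-zero proper idempotent ideal.

For $n\leq n'$ define $\xi_{n,n'}\in\Q[s,t]$ by $\xi_{n',n'}=0$ and $\xi_{n,n'}=f_n+\xi_{n+1,n'}^2$. For $n<n'$, this element is congruent to $x_n$ modulo $x_{n'}$, and to $f_n$ modulo $(s,t)^2$. Suppose that a prime $\pp$ contains $x_n,x_{n'},x_{n''}$ with $n<n'<n''$. Then it contains $\xi_{n,n'}$ and $\xi_{n',n''}$, which generate the maximal ideal of $\Q[s,t]_{(s,t)}$. So $\pp$ lies over the maximal ideal of $R_n$, and $\pp=\mm$. Consequently, for $\pp\neq\mm$ the ring $R_\pp$ is a direct limit of noetherian local rings along flat unramified local maps, and it is noetherian by \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}.

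Let $\Mcal\subseteq\Mod R$ be the essential image of $\Mod S$. It is closed under kernels, cokernels, products and coproducts, and also under extensions since the epimorphism is pseudoflat \cite[Theorem 4.8]{Sch}. If a prime of $S$ lies over $\pp$, then $\kappa(\pp)\in\Mcal$. It suffices to deduce that $R_\pp\in\Mcal$, because then $R_\pp\cong S\otimes R_\pp$.

Let $\pp\neq\mm$ and $\kappa(\pp)\in\Mcal$. Then $\Mcal$ contains the $R_\pp$-modules of finite length. As $R_\pp$ is noetherian, $\Mcal$ contains the injective envelope of $\kappa(\pp)$. This module is a cogenerator of $\Mod{R_\pp}$, so $\Mod{R_\pp}\subseteq\Mcal$.

Let $\kappa(\mm)\in\Mcal$. The limits $\lim_{n'}\xi_{n,n'}$ exist in $\Lambda=\Q[[s,t]]$, and sending the $x_n$ to them defines a local map $R\to\Lambda$. The $R$-modules $\Lambda/(s,t)^j$ have finite length, so $\Lambda\in\Mcal$ and $\Mod\Lambda\subseteq\Mcal$. Let $\Pi$ be the set of preimages in $R$ of the non-maximal primes of $\Lambda$. Each $\pp\in\Pi$ satisfies $\pp\neq\mm$ and $\kappa(\pp)\in\Mcal$, so $\Mcal$ contains $R_\pp$ and the fraction field of $R$. Hence $\Mcal$ contains $\bigcap_{\pp\in\Pi}R_\pp$, and it remains to see that this intersection is $R$. Let $u\notin R_n$ be in the fraction field of $R_n$. As $R_n$ is factorial, $u\notin(R_n)_{(h)}$ for a prime element $h$. By Krull's principal ideal theorem in $\Lambda$, some $\pp\in\Pi$ contains $h$. Then $u\notin(R_n)_{\pp\cap R_n}$, and $u\notin R_\pp$ by faithful flatness.
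\end{example}

\subsection{Group algebras}
Recall that an abelian group is \emph{reduced} if it has no non-trivial divisible subgroup.

\begin{proposition}\label{prop:groups}
Let $k$ be a field of characteristic $p>0$ and $\Gamma$ an abelian $p$-group. Then $\Der(k\Gamma)$ satisfies (TC) if and only if it satisfies (STC), if and only if $\Gamma$ is reduced.
\end{proposition}
\begin{proof}
The augmentation ideal is the only prime of $k\Gamma$. If $D\subseteq\Gamma$ is a non-trivial divisible subgroup, then the ideal generated by the elements $g-1$ with $g\in D$ is idempotent, because $h^p-1=(h-1)^p$. So (TC) fails by Lemma~\ref{lem:stable}.

Let $\Gamma$ be reduced, and let $\Zcal$ be a saturated class containing $k$. Let $\Hcal$ be the set of subgroups $H$ with $k[\Gamma/H]\in\Zcal$; it contains $\Gamma$. A finite linear system over $k\Gamma$ has its coefficients in $k\Delta$ for a finite subgroup $\Delta$. Since $k[\Gamma/H]$ is free over $k[\Delta/(\Delta\cap H)]$, the solvability of the system in $k[\Gamma/H]$ depends only on $\Delta\cap H$. By Lemma~\ref{lem:equations}, $\Hcal$ is therefore closed under intersections of chains, and so it has a minimal element $H$. If $H'\subseteq H$ has finite index, then $k[\Gamma/H']\to k[\Gamma/H]$ has nilpotent kernel, so $H'\in\Hcal$ by (S4). Thus the $p$-group $H$ has no proper subgroup of finite index. It is then divisible, and hence trivial. So $k\Gamma\in\Zcal$, and (STC) holds by Theorem~\ref{thm:main}.
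\end{proof}

\begin{remark}\label{rem:borel}
Encode countable groups and rings by their operation tables on $\mathbb N$. To an abelian $p$-group, attach the tree of finite sequences $(g_0,\dots,g_n)$ with $g_0\neq1$ and $g_{j+1}^p=g_j$. The tree is well-founded exactly when the group is reduced. The ranks of these trees are unbounded in $\omega_1$, since there are countable reduced $p$-groups of any countable length \cite{Fuc}. By the boundedness theorem \cite[Theorem 31.2]{Kec}, the reduced groups do not form a Borel set. The map $\Gamma\mapsto\mathbb F_p\Gamma$ is Borel, so by Proposition~\ref{prop:groups} neither (TC) nor (STC) defines a Borel set of countable rings. In particular, condition $(iii)$ of Theorem~\ref{thm:main} cannot be replaced by one which quantifies only over ring elements, finite matrices and integers.
\end{remark}

\end{document}
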